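\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bM}{\mathbf M}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bU}{\mathbf U}
\newcommand{\bS}{\mathbf\Sigma}
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf s}
\newcommand{\se}{\mathsf e}

\begin{document}

\title{The Secrecy Degrees of Freedom Region of the MIMO Multiple Access Channel with an Arbitrarily Varying Eavesdropper Is Undecidable}
\author{Claude}
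\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Gaussian MIMO multiple access wiretap channel whose legitimate channel matrices are fixed and public, while those of the eavesdropper form an arbitrary sequence that only the eavesdropper knows. With two transmitters, the secrecy degrees of freedom (s.d.o.f.) region is known to be a polygon determined by three ranks. We prove that this result has no counterpart for a general number of transmitters. With 26 transmitters, a single-antenna eavesdropper, and channel matrices with entries in $\{0,1\}$, no algorithm can decide whether a given tuple of half-integers lies in the s.d.o.f.\ region. The achievability part aligns artificial noise according to approximate representations of a group. The converse rests on a single-letter outer bound, valid for any number of users, and shows that every code attaining the tuple satisfies the relations of that group.
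\end{abstract}

\section{Introduction}

The cipher system of Shannon \cite{shannon} and the wiretap channel \cite{wyner,ck} quantify how fast one can communicate in secret when the listener has unlimited computing power. Multiple antennas raise these rates, in part because a transmitter can send artificial noise that harms the listener more than the receiver \cite{goel}. Most of this theory presumes some knowledge of the eavesdropper's channel, which a passive adversary has no reason to provide.

He and Yener \cite{hy} removed that presumption. They bound only the number of eavesdropping antennas and let the eavesdropper's channel vary arbitrarily in time. They found the secrecy degrees of freedom (s.d.o.f.) of the single-user channel, and of the two-user multiple access channel (MAC) with equal antenna numbers. He, Khisti and Yener \cite{hky} solved the MAC with arbitrary antenna numbers for two transmitters: the region is the convex hull of five explicit points, and it is achieved by keeping the users orthogonal at the receiver. The broadcast channel is treated in \cite{hkybc}, and bounds on the sum s.d.o.f.\ of a related $K$-user model appear in \cite{amir}. The region of the MAC with more than two transmitters was left open.

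We show that the general problem has no algorithmic solution. There is a fixed number of transmitters, 26, for which membership in the s.d.o.f.\ region is undecidable, even though the eavesdropper has one antenna and every legitimate channel gain is $0$ or $1$. The statement covers all codes, linear or not, and it holds under both strong and weak secrecy. On the way we obtain a single-letter outer bound for any number of users and any channel matrices, which contains the converse of \cite{hky}.

Undecidability is known for network coding \cite{li}, for almost multilinear matroids \cite{ky}, and for the closure of the entropy cone \cite{yashfe}. We take from K\"uhne and Yashfe \cite{ky} the idea of reducing from the word problem of a sofic group, and from Li \cite{li} and Yashfe \cite{yashfe} the idea of recovering a group from entropy conditions. Those problems let one prescribe many separate functional dependencies. Here there is one receiver, which decodes every message, and the inputs are independent, so all structure must be forced by the rates and by secrecy. Our tools include the alignment of jamming signals \cite{hystruct,xu}, the aligned images argument of Davoodi and Jafar \cite{dj}, which is related to Kaufman's proof of the projection theorem \cite{kaufman}, and entropy inequalities for sums \cite{kv,tao}.

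Section~\ref{sec:model} gives the model and Section~\ref{sec:motiv} explains the mechanism informally. The results are stated in Section~\ref{sec:main}. The outer bound is proved in Section~\ref{sec:outer} and undecidability in Section~\ref{sec:proof}. Section~\ref{sec:conc} concludes.

Logarithms are to base 2, and $|x|$ is the Euclidean norm. Rounding $\lfloor\cdot\rfloor$ acts on the real and imaginary parts of every entry. Constants in $O(\cdot)$ do not depend on the blocklength $n$ or the power $P$. Comparison with a discrete Gaussian law gives the following bound. If $V(t)\in\Z[\mathrm i]^r$, and $\hat v(t)$ and $\sigma(t)\ge1$ are functions of $S$, then
\begin{equation}
\E\sum_{t=1}^n\frac{|V(t)-\hat v(t)|^2}{\sigma(t)}=O(n)\quad\Longrightarrow\quad H(V^n|S)\le r\,\E\sum_{t=1}^n\log\sigma(t)+O(n).\label{maxent}
\end{equation}
In particular, rounding errors and noise of bounded power cost $O(n)$ bits.

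\section{System Model}\label{sec:model}

There are $K$ users, and user $k$ has $r_k$ antennas. The receiver has $N$ antennas and the eavesdropper has $N_E$. At time $t$ they observe
\begin{equation}
Y(t)=\sum_{k=1}^K\bH_kX_k(t)+Z(t),\qquad \tilde Y(t)=\sum_{k=1}^K\tilde\bH_k(t)X_k(t),
\end{equation}
where the $Z(t)$ are independent $\mathcal{CN}(0,\bI)$ vectors. Everyone knows the $\bH_k$. The complex matrices $\tilde\bH_k(t)$ form an arbitrary sequence, known only to the eavesdropper.

User $k$ encodes a uniform message $W_k$ of rate $R_k$ with private randomness, subject to $\frac1n\sum_t\E|X_k(t)|^2\le P$. Different users are independent. The \emph{leakage} of a code is the supremum of $I(W_1,\dots,W_K;\tilde Y^n)$ over all eavesdropper sequences. A rate tuple is achievable if the error probability and the leakage can be made to vanish as $n\to\infty$.

The s.d.o.f.\ region $\cD$ is the set of limits of $(R_1,\dots,R_K)/\log P$, taken over achievable tuples along sequences $P\to\infty$. It is a closed set. Our converse uses only that the leakage is at most $n$ bits, so the results also hold under weak secrecy.

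\section{Motivation}\label{sec:motiv}

This section is informal and is not used in the proofs. In the two-user scheme of \cite{hky}, a receive dimension is shared only by time sharing. It can also be shared by signal level: one user stays below amplitude $P^{1/4}$ and another signals above it. Three users that conflict in pairs cannot each be active half of the time without meeting, and we use such a conflict to force sharing by level.

A user on the upper level must fill the range beneath its signal with a \emph{floor} of artificial noise. Otherwise the eavesdropper attenuates one antenna by $P^{-1/4}$, adds it to another, and reads both. The floor falls on the users below. It is harmless only if it lies in the subspace that their own noise already occupies.

Over a block of channel uses, the noise of a lower user has the form $(\bM_1z,\dots,\bM_rz)$, with one matrix per antenna. Two floors that reach the same lower user through different antennas impose equations of the form $\bM_{v'}=\bM_v\mathbf S$. By choosing the wiring we can impose the relations of a group. Secrecy pulls the other way: if the relations force $\bM_v=\bM_{v'}$, the eavesdropper subtracts these two antennas and the noise disappears. Whether both requirements can be met is therefore a word problem.

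\section{Main Result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $K=26$ and $N_E=1$. There is no algorithm that, given matrices $\bH_1,\dots,\bH_K$ with entries in $\{0,1\}$ and a tuple $d\in(\frac12\Z)^K$, decides whether $d\in\cD$.
\end{theorem}

The theorem extends to every fixed $K>26$ by adding users with $\bH_k=0$. It rules out any effective procedure that turns the channel matrices into a finite list of rational vertices of $\cD$. Since the first-order theory of the reals is decidable, it also rules out any effective description of $\cD$ by finitely many integer polynomial inequalities, with or without auxiliary real variables.

To state the outer bound, let $\rho\in[1,P]^K$, put $\bS_0=\bI$, and define
\begin{equation}
\bS_k=\bS_{k-1}+\bH_k\bQ_k\bH_k^H,\qquad
\bQ_k=\left(P^{-1}\bI+\rho_k^{-1}\bH_k^H\bS_{k-1}^{-1}\bH_k\right)^{-1}.\label{rec}
\end{equation}
If $\mu_1,\dots,\mu_{r_k}$ are the eigenvalues of $\bH_k^H\bS_{k-1}^{-1}\bH_k$, then
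\begin{equation}
\frac{\det\bS_k}{\det\bS_{k-1}}\le\prod_{s=1}^{r_k}\bigl(1+\min\{\rho_k,P\mu_s\}\bigr),\qquad
\bS_k\preceq(1+\rho_k)\bS_{k-1},\qquad \bS_K\preceq O(P)\bI.\label{facts}
\end{equation}

\begin{theorem}\label{thm:outer}
Let $K$, $N_E$, the matrices $\bH_k$ and the order of the users be arbitrary, and let $P\ge4$. For every code with error probability at most $\varepsilon$ and leakage at most $n$, there is a random vector $\rho\in[1,P]^K$ such that, for all $k$,
\begin{equation}
(1-\varepsilon)\sum_{j\le k}R_j\le\E\Bigl[\log\det\bS_k-N_E\sum_{j\le k}\log\rho_j\Bigr]+O(\log\log P).\label{outer}
\end{equation}
\end{theorem}

\begin{remark}
Let $K=2$, let $\bH_k$ have rank $r_k$, and let $[\bH_1\ \bH_2]$ have rank $r_0$. If $\rho_1=P^\alpha$, then by \eqref{facts} user 1 contributes at most $\alpha[r_1-N_E]^+$ degrees of freedom to \eqref{outer}, and user 2 at most $\alpha[r_0-r_1-N_E]^++(1-\alpha)[r_2-N_E]^+$. Using both orders of the users gives the converse of \cite{hky}.
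\end{remark}

\section{Outer Bound for the General MIMO-MAC}\label{sec:outer}

The following lemma says that a secure signal has an amplitude above which it carries no information, and below which it spends $N_E$ dimensions on noise.

\begin{lemma}\label{lem:scale}
Let $(W,X^n)$ be the message and the input of one user of a code with leakage at most $n$. Let $\bB(t)$ be deterministic square matrices of norm $O(1)$, and put $V(t)=\lfloor\bB(t)X(t)\rfloor$. There is a discrete function $C$ of $X^n$, which determines numbers $\rho(t)\in[1,P]$ and vectors $\hat x(t)$, such that
\begin{gather}
I(W;C)=O(n\log\log P),\label{s1}\\
H(V^n|W,C)\ge N_E\,\E\sum_t\log\rho(t)-O(n\log\log P),\label{s2}\\
\E\sum_t\left(\frac{|X(t)-\hat x(t)|^2}{P}+\frac{|\bB(t)(X(t)-\hat x(t))|^2}{\rho(t)}\right)=O(n).\label{s3}
\end{gather}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:scale}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:outer}]
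For $j=1,\dots,K$ in turn, condition on the sequences $\rho_1^n,\dots,\rho_{j-1}^n$. They are independent of users $j,\dots,K$, and they determine $\bS_{j-1}(t)$ through \eqref{rec}. Apply Lemma~\ref{lem:scale} to user $j$ with $\bB(t)=(\bH_j^H\bS_{j-1}(t)^{-1}\bH_j)^{1/2}$. This defines $C_j$, $\rho_j^n$ and $\hat x_j^n$.

Fix $k$. Let $Z_j(t)$ be fresh noise with conditional law $\mathcal{CN}(0,\bS_j(t))$. Omitting time indices, put
\[
O_j=\sum_{l=j}^k\bH_lX_l+Z_{j-1},\qquad J_j=I(W_j,\dots,W_k;O_j\,|\,\rho_1^n,\dots,\rho_{j-1}^n).
\]
Fano's inequality gives $(1-\varepsilon)n\sum_{j\le k}R_j\le J_1+1$, and $J_{k+1}=0$. With the conditioning on $\rho_1^n,\dots,\rho_{j-1}^n$ left implicit, the chain rule gives
\begin{equation}
J_j\le I(W_j;C_j)+J_{j+1}+h(O_j|O_{j+1},C_j)-h(\bH_jX_j+Z_{j-1}|W_j,C_j).\label{step}
\end{equation}
Here we used that $O_{j+1}$ depends on user $j$ only through $\rho_j^n$, and in the last term we also conditioned on the inputs of the later users.

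We have $O_j-O_{j+1}-\bH_j\hat x_j=\bH_j(X_j-\hat x_j)+Z_{j-1}-Z_j$. Since $\bH_j^H\bS_j^{-1}\bH_j\preceq\bQ_j^{-1}$, \eqref{s3} shows that this sequence has expected energy $O(n)$ after whitening by $\bS_j(t)^{-1/2}$. Hence
\[
h(O_j|O_{j+1},C_j)\le\E\sum_t\log\det\bS_j(t)+O(n).
\]
From $\bH_jX_j+Z_{j-1}$ one can compute $\bB X_j$ plus noise of unit power. Hence the last entropy in \eqref{step} is
\[
h(Z_{j-1})+I(X_j;\bH_jX_j+Z_{j-1}|W_j,C_j)\ge\E\sum_t\log\det\bS_{j-1}(t)+H(V^n|W_j,C_j)-O(n).
\]
Insert these bounds, \eqref{s1} and \eqref{s2} into \eqref{step}, and sum over $j\le k$. This gives \eqref{outer}, where $\rho$ is $(\rho_1(t),\dots,\rho_K(t))$ at a uniformly random time. Its law does not depend on $k$.
\end{IEEEproof}

\section{Proof of Undecidability}\label{sec:proof}

\subsection{Channel Construction}

A group $\Pi$ is \emph{sofic} if, for every finite $\mathcal F\subset\Pi$ and every $\delta>0$, there are permutations $\pi(g)$ of some set of $n_1$ points with the following properties. The permutation $\pi(1)$ is the identity. For $g,h\in\mathcal F$, the permutations $\pi(g)\pi(h)$ and $\pi(gh)$ differ on at most $\delta n_1$ points. For $g\in\mathcal F\setminus\{1\}$, $\pi(g)$ fixes at most $\delta n_1$ points. A word is \emph{positive} if it contains no inverses.

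\begin{lemma}\label{lem:group}
There are a sofic group $\Pi$ generated by $a_1,\dots,a_4$, a finite set $\mathcal R$ of positive words equal to $1$ in $\Pi$, and a computable sequence of positive words, each of which is of one of two kinds:
\begin{itemize}
\item \emph{null}: it equals $1$ whenever four elements of any group satisfy the relations $\mathcal R$;
\item \emph{live}: it has infinite order in $\Pi$.
\end{itemize}
No algorithm decides the kind of a word in the sequence.
\end{lemma}
\begin{IEEEproof}
We use three published facts. There is a finitely presented solvable group $\Pi_0$ with undecidable word problem \cite{kh}. Every countable solvable group embeds in a solvable group with two generators \cite{nn}. Solvable groups, and free products of sofic groups, are sofic \cite{es}.

Embed $\Pi_0$ in a solvable group $\langle a_1,a_2\rangle$. Let $\Pi$ be its free product with an infinite cyclic group $\langle a_3\rangle$, and put $a_4=(a_1a_2a_3)^{-1}$. The relation $a_1a_2a_3a_4=1$ rewrites every word as a positive word. Let $\mathcal R$ consist of this relation and the rewritten relators of $\Pi_0$. For each word $z$ in the generators of $\Pi_0$, rewrite $za_3z^{-1}a_3^{-1}$ as a positive word. It is null if $z=1$ in $\Pi_0$. Otherwise it is cyclically reduced of length four in the free product, and so it is live.
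\end{IEEEproof}

Fix a word $w$ of the sequence. We build a directed graph with seven edge labels $\se,\sv,\su_0,\dots,\su_4$. For a positive word $y$ of length $|y|$, let $\su(y)$ be obtained by replacing each $a_j$ with $\su_j$. Consider the equations
\begin{equation}
\su_0=\sv\sv,\qquad \su_j\sv=\sv\su_j\ \ (0\le j\le4),\qquad \su(y)\sv=\sv\su_0^{|y|}\ \ (y\in\mathcal R).\label{rel}
\end{equation}
For each equation, take a component made of two paths that spell its two sides and share only their first and last vertices. Take one more component made of two paths that spell $\su(w)\sv$ and $\sv\su_0^{|w|}$ and share only their first vertex. Call their last vertices $v_*$ and $v_{**}$. Finally put a loop labeled $\se$ at every vertex. Let $f$ be the number of vertices. Each label occurs on at least two edges, and edges with the same label have distinct tails and distinct heads.

The channel has three types of users.

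\emph{Base users.} There are $m=22$ of them. Seven correspond to the labels and have one antenna for each edge with that label. Four more, called shadows, have one antenna for each vertex. Two shadows belong to probe 1 and two to probe 2, defined below. Mark one antenna of each of these eleven users, choosing different vertices for the two shadows of the same probe. Each of the eleven has a twin, with the same antenna indices and the same mark. Every base antenna is wired with gain $1$ to a receive antenna of its own. Let $N_0$ be the number of these receive antennas, and let $N=N_0+3$.

\emph{Probes.} For $b=1,2,3$, user $m+b$ has input $(\phi_b,c_b)$ with $\phi_b\in\C^{f_b}$ and $c_b\in\C$. The entry $c_b$ reaches only receive antenna $N_0+b$. The vector $\phi_b$ reaches the first $N_0$ antennas through a $\{0,1\}$-matrix $\bF_b$, as follows.
\begin{itemize}
\item The entries of $\phi_1$ are indexed by the vertices. For the seven label users, the receive antenna of an edge $v\to v'$ gets $\phi_1(v)$. For the two shadows of probe 1, receive antenna $v$ gets $\phi_1(v)$.
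\item Probe 2 is the same, except that the antenna of an edge $v\to v'$ gets $\phi_2(v')$ and its own two shadows are used.
\item Probe 3 has one entry for each unmarked antenna of the first eleven users, which feeds that antenna and the same antenna of the twin. It also has one entry for each of the 22 marked antennas, which feeds that antenna alone.
\end{itemize}

\emph{The last user.} User $K=26$ has $\bH_K=\bI_N$.

The matrix $[\bF_1\ \bF_2\ \bF_3]$ has full column rank. Indeed, suppose $\sum_b\bF_b\phi_b=0$. The twins show that $\phi_3$ vanishes on its unmarked entries. The shadows then give $\phi_1=\phi_2=0$, and so $\phi_3=0$. Moreover $f_1=f_2=f$, $f_3=N_0/2+11$ and $N_0/2\ge5f+12$, so $f_1+f_2+f_3<N_0$. There is therefore a nonzero integer row vector $\ell$, supported on the first $N_0$ receive antennas, that annihilates the channels of all three probes.

The target tuple is
\begin{equation}
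d_k^*=\frac{r_k-1}2\quad(k<K),\qquad d_K^*=\frac{N-f_1-f_2-f_3-1}2,\qquad\text{so that}\quad\sum_kd_k^*=N-\frac K2.
\end{equation}
The channel and $d^*$ are computable from $w$. Theorem~\ref{thm:main} thus follows from Lemma~\ref{lem:group} and the next statement.

\begin{proposition}\label{prop}
If $w$ is live, then $d^*\in\cD$. If $w$ is null, then $d^*\notin\cD$.
\end{proposition}

\subsection{Achievability}

Assume that $w$ is live. We code over blocks of $n_0$ channel uses. Over one block, an eavesdropper acts on a user with $r$ antennas by an $n_0\times rn_0$ matrix $\bG$ whose $t$th row involves only the inputs at time $t$. We call such a matrix a \emph{tap}. The first lemma below passes from constant eavesdroppers to all taps. The second is a coding theorem of the type proved in \cite{hy}.

\begin{lemma}\label{lem:spread}
Let $\cU\subseteq(\C^{n_0})^r$ be a subspace. Suppose that for each nonzero $\gamma\in\C^r$ the space $\{\sum_a\gamma_au_a:u\in\cU\}$ has codimension at most $\delta n_0$. For an $n_0\times n_0$ matrix $\bR$, let the columns of $\bU$ be an orthonormal basis of $\{(\bR u_a)_a:u\in\cU\}$. For almost every $\bR$ there is $c_0>0$ such that, for every tap $\bG$,
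\[
|x\bG\bU|^2\ge c_0|x\bG|^2
\]
on a subspace of row vectors $x$ of codimension at most $(\delta+\sqrt{r/n_0})\,n_0$.
\end{lemma}

\begin{lemma}\label{lem:code}
Let $S$ and $Z'$ be independent zero-mean circularly symmetric Gaussian vectors, with $Z'$ nonsingular, and let $R'>\sup_{\bG}I(S;\bG(S+Z'))$, where $\bG$ ranges over taps. Draw $2^{nR}$ bins of $2^{nR'}$ codewords each, i.i.d.\ with the law of $S$. Send a uniformly chosen codeword from the bin of the message, plus i.i.d.\ noise distributed as $Z'$. With probability tending to one, the resulting code has vanishing leakage, uniformly over all sequences of taps.
\end{lemma}
\begin{IEEEproof}[Proofs]
See Appendices~\ref{app:spread} and~\ref{app:code}.
\end{IEEEproof}

\emph{1) Noise subspaces.} Give the labels values in $\Pi\times\Z$ by
\[
\se\mapsto(1,0),\qquad\sv\mapsto(1,1),\qquad\su_0\mapsto(1,2),\qquad\su_j\mapsto(a_j,2)\quad(1\le j\le 4).
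\]
These values satisfy \eqref{rel}. We can therefore give each vertex a value so that the value of a head is that of the tail times that of the label. Call the second coordinate the \emph{height}. In each component, one path passes through even heights and the other through odd heights, relative to the first vertex. Start the components at widely spaced nonnegative heights, with group element $1$. Then all heights are distinct, except that $v_*$ and $v_{**}$ have equal heights and group elements $w$ and $1$. Let $\kappa$ exceed all these heights.

Next give a value to each antenna of each user $k<K$.
\begin{itemize}
\item An antenna indexed by a vertex gets the value of that vertex. An antenna indexed by an edge gets the value of its tail.
\item As an exception, the marked antenna of a twin gets $(1,\kappa)$.
\item An entry of $\phi_3$ that feeds the $j$th user or its twin, $1\le j\le11$, gets the value of the antenna it feeds, with the height raised by $j(\kappa+1)$.
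\item Each $c_b$ gets $(1,12(\kappa+1))$.
\end{itemize}
Within one user, at most two antennas have the same height, and if two do, their group elements are $w$ and $1$.

Fix a small $\delta>0$. Take permutation matrices $\pi(g)$ of size $n_1$ as in the definition of soficity, for a set $\mathcal F$ that contains all group elements above. We may assume that $\pi(w)$ has at most $\delta n_1$ cycles. To see this, put many powers of $w$ in $\mathcal F$ and use a smaller tolerance, so that few points lie on short cycles. Let $L=\lceil1/\delta\rceil$, $n_0=Ln_1$ and $\mathbf D=\mathrm{diag}(1,\dots,L)$. To an antenna, vertex or label $a$ with value $(g_a,k_a)$ attach the matrix $\bM_a=\mathbf D^{k_a}\otimes\pi(g_a)$. Define
\[
\cU_k=\{(\bM_az)_{a\text{ an antenna of user }k}:z\in\C^{n_0}\},\qquad k<K.
\]
For probe 2 only, restrict $z$ to the subspace on which $\bM_{v'}z=\bM_v\bM_lz$ for every edge $v\to v'$, where $l$ is the label of the edge. This subspace has codimension $O(\delta)n_0$.

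These subspaces are \emph{aligned}: a vector of $\cU_{m+b}$ arrives at the receive antennas of base user $j$ as a vector of $\cU_j$. For probe 1, and for the shadows of probe 2, the vector arrives with the same $z$. For probe 2 and the user of label $l$, it arrives with $\bM_lz$ in place of $z$. For probe 3 it arrives with $(\mathbf D^{j(\kappa+1)}\otimes\bI)z$ in place of $z$, both at user $j$ and at its twin.

We now check the hypothesis of Lemma~\ref{lem:spread}. For $\gamma\ne0$,
\[
\sum_a\gamma_a\bM_a=\bigoplus_{\lambda=1}^L\ \sum_a\gamma_a\lambda^{k_a}\pi(g_a).
\]
The leading coefficient of this matrix polynomial in $\lambda$ is a nonzero multiple of a permutation matrix, or a nontrivial combination of $\bI$ and $\pi(w)$. An eigenspace of a permutation matrix has dimension at most the number of cycles. So a change of rank at most $\delta n_1$ makes the leading coefficient invertible. The determinant is then a nonzero polynomial of degree $O(n_1)$, and the corank at any $\lambda$ is at most its order of vanishing there. The total corank is thus $O(n_1)+L\delta n_1=O(\delta)n_0$.

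Apply one generic $\bR$ to all antennas of all the $\cU_k$, and keep the same names for the subspaces. Alignment is preserved. Lemma~\ref{lem:spread} holds for orthonormal bases $\bU_k$ with codimension $\delta'n_0$, where $\delta'=O(\sqrt\delta)$.

\emph{2) Signals.} Let $\bA_j=P^{1/4}\bI$ for a base user. For a probe, let $\bA_{m+b}$ multiply $\phi_b$ by $P^{1/2}$ and $c_b$ by $P^{1/4}$. With independent standard Gaussian vectors $S_k,Z_k',Z_k'',Z_k'''$, send
\[
X_k=\bA_k(S_k+\bU_kZ_k')+Z_k''\quad(k<K),\qquad
X_K=\sqrt P\,S_K+\sum_{k<K}\bH_k\bA_k\bU_kZ_k'''+Z_K''.
\]
The $S_k$ carry codewords and the rest is artificial noise. All powers are $O(P)$, which suffices for degrees of freedom. From here on, constants may depend on $\delta$.

\emph{3) Decoding.} The receiver decodes in the order $K,K-1,\dots,1$. We count rates in units of $n_0\log P$ per block.
\begin{itemize}
\item For user $K$, it nulls the columns of $\bF_1,\bF_2,\bF_3$. In the remaining $N-\sum_bf_b$ dimensions the interference has power $O(\sqrt P)$. The rate is at least $(N-\sum_bf_b)/2$.
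\item For probe $b$, it isolates $\phi_b$ with a left inverse of $[\bF_1\ \bF_2\ \bF_3]$, scales it by $P^{-1/4}$, and appends antenna $N_0+b$. The codeword now has power $\sqrt P$ in all $f_b+1$ dimensions. Apart from terms of bounded power, the interference lies in $\cU_{m+b}$, which has dimension at most $n_0$. Projecting it out leaves rate $f_b/2$.
\item For base user $j$, alignment puts all remaining interference of unbounded power in $\cU_j$. Projecting it out leaves rate $(r_j-1)/2$.
\end{itemize}

\emph{4) Secrecy.} Let $\mathbf\Phi\preceq P\bI$ and $\mathbf\Theta\succeq\bI$ be the covariances of the codeword part and the noise part of $X_k$. We may assume that the tap $\bG$ has no zero row. Then $I(S_k;\bG X_k)=\sum_s\log(1+\nu_s)$, where the $\nu_s\le P$ are the eigenvalues of $\bG\mathbf\Phi\bG^H$ relative to $\bG\mathbf\Theta\bG^H$.

For $k<K$, apply Lemma~\ref{lem:spread} to the tap $\bG\bA_k$. By the minimax principle, all but $\delta'n_0$ of the $\nu_s$ are $O(1)$. For user $K$, apply it to each tap $\bG\bH_k\bA_k$. On a subspace of codimension at most $25\delta'n_0$,
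\[
x\bG\mathbf\Theta\bG^Hx^H\ge c_0\sum_{k<K}|x\bG\bH_k\bA_k|^2\ge c_0\sqrt P\,|x\bG|^2,
\]
because every receive antenna is the private antenna of a base user or of some $c_b$. So all but $25\delta'n_0$ of the $\nu_s$ are $O(\sqrt P)$.

In our units, $\sup_\bG I(S_k;\bG X_k)$ is therefore at most $\delta'+o(1)$ for $k<K$, and at most $\frac12+25\delta'+o(1)$ for $k=K$. Use these rates for the randomization in Lemma~\ref{lem:code}. Random Gaussian codebooks then meet the power, reliability and secrecy requirements together with positive probability. The users are independent, so the joint leakage is at most the sum of the individual leakages. We obtain a point of $\cD$ within $25\delta'$ of $d^*$ in every coordinate. Letting $\delta\to0$ gives $d^*\in\cD$.

\subsection{Converse: Signal Levels}

For the rest of the section assume $d^*\in\cD$. Fix a sequence of codes with $P\to\infty$, $R_k/\log P\to d_k^*$, vanishing error probability and leakage at most $n$.

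Apply Theorem~\ref{thm:outer}, with the base users ordered by nondecreasing $r_j$. The base users occupy disjoint receive antennas, so $\bB(t)=\bI$ for each of them. Thus $C_j$ is a function of $X_j^n$ alone for $j\le m$. Put
\[
\lambda_k=\frac{\log\rho_k}{\log P},\qquad\Delta_k=\frac{\log\det\bS_k-\log\det\bS_{k-1}}{\log P}.
\]
These variables are bounded. Pass to a subsequence along which they converge jointly in law, and use the same symbols for the limits.

\begin{lemma}\label{lem:level}
Almost surely, $\lambda_j=1/2$ for every base user $j$.
\end{lemma}
\begin{IEEEproof}
Put $\eta=N-\sum_k\Delta_k$ and $\zeta=\lambda_K+\eta$. The following hold almost surely, for all $k$, all $b$ and all $j\le m$:
\begin{align}
&\Delta_k\le r_k\lambda_k,&&\Delta_{m+3}\le f_3\lambda_{m+3}+1-\lambda_j,\label{l1}\\
&\zeta+\lambda_{m+b}\ge1,&&\zeta+\max_{j\le m}\lambda_j\ge1.\label{l2}
\end{align}
The first inequality in \eqref{l1} is \eqref{facts}. For the second, one column of $\bF_3$ is the unit vector at the marked antenna of user $j$. Also $\bS_{m+2}\succeq\bS_m$, which is diagonal with entry at least $\rho_j/2$ there. So one eigenvalue in \eqref{facts} is at most $2/\rho_j$.

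For \eqref{l2}, note that $\bS_K\preceq O(P)\bI$, so $g\bS_Kg^H\ge P^{1-\eta-o(1)}$ for every unit row vector $g$. Step $k$ of \eqref{rec} multiplies this quadratic form by at most $1+\rho_k$, and leaves it unchanged if $g\bH_k=0$. The first inequality follows by taking $g$ to be antenna $N_0+b$. The second follows by taking $g=\ell/|\ell|$ and using $\bS_m\preceq(1+\max_j\rho_j)\bI$.

Now let $x_k=\E\lambda_k-\frac12$, $z=\E\zeta-\frac12$ and $s_k=\sum_{j\le k}(r_j-1)x_j$. The bound \eqref{outer} for $k<K$ and for $k=K$ reads
\begin{equation}
s_k\ge\sum_{j\le k}\E[r_j\lambda_j-\Delta_j]\ge0\quad(k<K),\qquad\sum_{k<K}x_k+z\le0.\label{l3}
\end{equation}
Since $2\le r_1\le\dots\le r_m=f$, summation by parts gives $\sum_{j\le m}x_j\ge s_m/(f-1)$. Also $x_{m+1}+x_{m+2}=(s_{m+2}-s_m)/f$, and \eqref{l2} gives $x_{m+3}+z\ge0$. Hence
\[
0\ge\sum_{k<K}x_k+z\ge\frac{s_m}{f(f-1)}+\frac{s_{m+2}}f+(x_{m+3}+z).
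\]
All three terms on the right are nonnegative, so they vanish. It follows that $\sum_{j\le m}x_j=0$ and $x_{m+1}+x_{m+2}=0$. Now $f_3x_{m+3}=s_{m+3}\ge0$, while \eqref{l2} gives $z\ge\max\{-x_{m+1},-x_{m+2}\}\ge0$. As $x_{m+3}+z=0$, both numbers are zero.

Thus $s_{m+3}=0$, and \eqref{l3} forces $\Delta_{m+3}=(f_3+1)\lambda_{m+3}$. By \eqref{l1}, $\lambda_j\le1-\lambda_{m+3}$ for each $j\le m$. The two sides have equal means after averaging over $j$, so equality holds. In the same way $\zeta=1-\lambda_{m+3}$. The last inequality in \eqref{l2} now gives $\lambda_{m+3}\le\frac12$. Its mean is $\frac12$, so $\lambda_{m+3}=\frac12$ and $\lambda_j=\frac12$.
\end{IEEEproof}

\subsection{Converse: Noise Floors}

Put $\omega=\frac12n\log P$. We write $\approx$, $\lesssim$ and $\gtrsim$ for relations that hold up to $o(\omega)$. We say that $A$ \emph{nearly determines} $B$ if $H(B|A)\approx0$.

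From now on $X_k$, $\phi_b$ and $c_b$ denote the rounded input blocks of length $n$, and $Y=\sum_k\bH_kX_k$. By \eqref{maxent}, reliability still holds up to $o(\omega)$. So does secrecy against any integer-valued observation within bounded distance of an eavesdropper's output.

Let $M=\lceil P^{1/4}\rceil$ and $q(x)=\lfloor x/M\rfloor$. Under the power constraint, one antenna has entropy $\lesssim2\omega$, and its coarse part $q(\cdot)$ has entropy $\lesssim\omega$. Lemmas~\ref{lem:scale} and~\ref{lem:level}, together with \eqref{maxent}, give for every base user
\begin{equation}
I(W_j;C_j)\approx0,\qquad H(q(X_j)|C_j)\approx0,\qquad H(X_j|W_j,C_j)\gtrsim\omega.\label{base}
\end{equation}
Write $W_{(b)}=W_{m+b}$ and $T_b=(q(\phi_b),c_b)$. Let $(\bF_b\phi_b)_j$ be the part of $\bF_b\phi_b$ on the receive antennas of base user $j$.

\begin{lemma}\label{lem:floor}
For each probe $b$ the following hold.
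\begin{enumerate}
\item If $u$ is an entry of $\phi_b$, or the difference of two distinct entries, then $H(u\bmod M\,|\,W_{(b)},T_b)\approx\omega$.
\item For each base user $j$, $H(X_j+(\bF_b\phi_b)_j\,|\,W_j,C_j,W_{(b)},T_b)\lesssim\omega$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $C=(C_j)_{j\le m}$, $T=(T_1,T_2,T_3)$, $c=(c_1,c_2,c_3)$, $W_0=(W_k)_{k<K}$ and $W=(W_0,W_K)$. Put $X_0=(X_j)_{j\le m}$ and $Y_0=X_0+\sum_b\bF_b\phi_b$. The users remain independent given $(W_0,C,T)$.

\emph{Step 1: the first 25 users.} Reveal $X_K$, $C$ and $T$ to the receiver. Fano's inequality and \eqref{base} give
\[
\Bigl(N_0-m+\sum_bf_b\Bigr)\omega\lesssim\sum_bI(W_{(b)};T_b)+H(Y_0|C,T)-H(Y_0|W_0,C,T).
\]
An eavesdropper can observe $c_b$, so $I(W_{(b)};T_b)\lesssim H(q(\phi_b))\lesssim f_b\omega$. The pair $(C,T)$ nearly determines $q(Y_0)$, so $H(Y_0|C,T)\lesssim N_0\omega$. Conditioning on the probes and using \eqref{base} gives $H(Y_0|W_0,C,T)\gtrsim m\omega$. These bounds add up to the left side, so each is tight:
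\begin{equation}
H(q(\phi_b))\approx f_b\omega,\qquad H(Y_0|W_0,C,T)\approx m\omega.\label{tight}
\end{equation}
Conditioning on the other two probes and using the chain rule,
\[
H(Y_0|W_0,C,T)\ge H(X_j+(\bF_b\phi_b)_j|W_j,C_j,W_{(b)},T_b)+\sum_{j'\ne j}H(X_{j'}|W_{j'},C_{j'}).
\]
With \eqref{base} and \eqref{tight}, this proves part 2.

\emph{Step 2: the last user.} Let $A=q(\ell Y)$. An eavesdropper can observe $\ell Y$, so $I(W;A)\approx0$. Given $A$ and a suitable set of $N-1$ receive antennas, the remaining antenna has entropy $\lesssim\omega$. So $H(Y|A)\lesssim(2N-1)\omega$. The messages have total entropy $\approx(2N-K)\omega$. Fano's inequality therefore gives $H(Y|W,A)\lesssim(K-1)\omega=(m+3)\omega$.

The vector $\ell$ annihilates the probes, so $(C,X_K)$ nearly determines $A$. Hence $H(Y_0,c|W_0,C)\lesssim(m+3)\omega$. Since $[\bF_1\ \bF_2\ \bF_3]$ has full column rank, $(Y_0,c,C)$ nearly determines $T$. By the chain rule and \eqref{tight},
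\begin{equation}
\sum_bH(T_b|W_{(b)})\lesssim3\omega.\label{three}
\end{equation}

\emph{Step 3: the coarse noise of a probe.} Let $u$ be as in part 1. If $u$ is an entry, let $u'$ be any other entry. If $u$ is a difference, let $u'$ be one of its two entries. Put $a=q(u)$ and $a'=q(u')$. By \eqref{tight}, $H(a,a')\approx2\omega$, and so $H(a)\approx H(a'|a)\approx\omega$. Secrecy gives $I(W_{(b)};u)\approx0$, so $H(a|W_{(b)})\approx\omega$. Since $T_b$ nearly determines $a$, each term in \eqref{three} is $\gtrsim\omega$. So each is $\approx\omega$, and
\begin{equation}
H(T_b|W_{(b)},a)\approx0.\label{det}
\end{equation}

\emph{Step 4: the floor.} An eavesdropper can observe $u+u'/M$, which is within bounded distance of $u+a'$. The power of $a'$ is $O(M^2)$, so $u+a'$ nearly determines $a$. Hence $I(W_{(b)};u+a'|a)\approx0$. As $a'$ is part of $T_b$, \eqref{det} gives
\[
H(u|W_{(b)},T_b)\approx H(u+a'|W_{(b)},a)\approx H(u+a'|a)\ge H(a'|u,a)=H(a'|a)-I(a';u|a).
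\]
The last term is at most $I(W_{(b)};u|a)+H(a'|W_{(b)},a)\approx0$. Thus $H(u|W_{(b)},T_b)\gtrsim\omega$. Since $T_b$ nearly determines $q(u)$, the same bound holds for $u\bmod M$. The reverse bound is trivial.
\end{IEEEproof}

\subsection{Converse: Recovering the Group}

Let $\mathbb G=(\Z[\mathrm i]/M)^n$, so that $\log|\mathbb G|\approx\omega$. In this subsection a \emph{tuple} is a sequence, indexed by our codes, of random elements of $\mathbb G^k$, each with some discrete side information. Entropies are always conditioned on the side information. A sum of tuples is formed from independent copies, and their side information is pooled.

Write $\xi\sim\eta$ if $H(\xi+\eta)\lesssim\omega$. This relation is symmetric, and it is preserved by keeping the same coordinates of both tuples. For independent variables one has $H(\xi+\eta+\theta)+H(\eta)\le H(\xi+\eta)+H(\eta+\theta)$ \cite{kv,tao}. Also $H(\xi+\theta)\le H(\xi+\eta+\theta)$. Consequently
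\begin{equation}
\xi\sim\eta,\quad\eta\sim\theta,\quad H(\eta)\gtrsim\omega\qquad\Longrightarrow\qquad\xi\sim\theta.\label{trans}
\end{equation}
A \emph{link} is a pair $\xi=(\xi_1,\xi_2)$ with $H(\xi_1)\approx H(\xi_2)\approx\omega$ and $\xi\sim\xi$. By \eqref{trans}, $\sim$ is an equivalence relation on links. Let $[\xi_1,\xi_2]$ denote the class of a link. Since $H(\xi)\lesssim\omega$, each coordinate of a link nearly determines the other. A \emph{chain} is a tuple in which every two consecutive coordinates form a link.

\begin{lemma}\label{lem:link}
The classes of links form a group $\Gamma$ in which $[\psi_1,\psi_2][\psi_2,\psi_3]=[\psi_1,\psi_3]$ for every chain $\psi$. If $[\xi_1,\xi_2]$ is the identity, then $H(\xi_1-\xi_2)\approx0$.
\end{lemma}
\begin{IEEEproof}
\emph{The product is unique.} Let $\psi$ and $\psi'$ be chains of length three whose corresponding consecutive links are equivalent. Put $\sigma=\psi+\psi'$. Then $H(\sigma_2)\gtrsim\omega$, while $H(\sigma_1,\sigma_2)\lesssim\omega$ and $H(\sigma_2,\sigma_3)\lesssim\omega$. So $H(\sigma)\lesssim\omega$, and $(\psi_1,\psi_3)\sim(\psi_1',\psi_3')$. The case $\psi'=\psi$ shows that $(\psi_1,\psi_3)$ is a link.

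\emph{The product exists.} Let $(\psi_1,\dots,\psi_k)$ be a chain and let $\eta$ be an independent link. Add $s=\psi_k-\eta_1$ to the side information, and consider $(\psi_1,\dots,\psi_k,\eta_2)$. We have $H(\psi_k|s)=H(\psi_k,\eta_1)-H(s)\gtrsim\omega$. Given $s$, every coordinate nearly determines $\psi_k$, so every coordinate has entropy $\approx\omega$. Conditioning does not increase entropy, and $(\psi_k,\eta_2)$ is a known translate of $\eta$. Hence each consecutive pair is related by $\sim$ to the original link, and by \eqref{trans} it is itself a link. So every finite list of classes is realized by the consecutive pairs of some chain.

\emph{The group axioms.} A chain of length four gives associativity. Let $u$ be uniform on $\mathbb G$. For any link $\xi$ we have $(\xi_1,\xi_1)\sim(u,u)$. The chains $(\xi_1,\xi_1,\xi_2)$ and $(\xi_2,\xi_1,\xi_2)$ show that $[u,u]$ is a left identity and that left inverses exist. Finally, $H(\xi_1+u,\xi_2+u)=H(\xi_1-\xi_2)+\log|\mathbb G|$, which proves the last claim.
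\end{IEEEproof}

We can now finish the proof of Proposition~\ref{prop}. For $b=1,2$, let $\psi^b=\phi_b\bmod M$, with side information $(W_{(b)},T_b)$. By Lemma~\ref{lem:floor}, every coordinate $\psi^b_v$ has entropy $\approx\omega$. For the base user $j$ of label $l$, let $\eta^l=X_j\bmod M$, with side information $(W_j,C_j)$. By \eqref{base}, $H(\eta^l)\gtrsim\omega$. Part 2 of Lemma~\ref{lem:floor} says that
\begin{equation}
(\psi^1_v)_{v\to v'}\sim\eta^l\sim(\psi^2_{v'})_{v\to v'},\label{tie}
\end{equation}
where the coordinates run over the edges with label $l$.

Take $l=\se$. By \eqref{trans}, for any vertices $u,v$ the pairs $(\psi^1_u,\psi^1_v)$ and $(\psi^2_u,\psi^2_v)$ are equivalent links. Call their class $[u,v]$. Fix a vertex $v_0$ and put $\gamma_v=[v,v_0]$. Lemma~\ref{lem:link} gives $[u,v]=\gamma_u\gamma_v^{-1}$.

For two edges $u\to u'$ and $v\to v'$ with the same label $l$, \eqref{tie} and \eqref{trans} give $[u,v]=[u',v']$. This is the same as $\gamma_u^{-1}\gamma_{u'}=\gamma_v^{-1}\gamma_{v'}$. So there are elements $\sigma_l\in\Gamma$ with $\gamma_{v'}=\gamma_v\sigma_l$ on every edge $v\to v'$ of label $l$.

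Following the two paths of each component shows that the $\sigma_l$ satisfy \eqref{rel}. In particular $\sigma_\sv$ commutes with every $\sigma_{\su_j}$, and the elements $\hat a_j=\sigma_{\su_j}\sigma_\sv^{-2}$, $1\le j\le4$, satisfy the relations $\mathcal R$. Suppose that $w$ is null. Then $w(\hat a_1,\dots,\hat a_4)=1$, so the two paths of the last component have the same product. Thus $\gamma_{v_*}=\gamma_{v_{**}}$, and $[v_*,v_{**}]$ is the identity. Lemma~\ref{lem:link} gives $H(\psi^1_{v_*}-\psi^1_{v_{**}})\approx0$. But this entropy is $\approx\omega$ by part 1 of Lemma~\ref{lem:floor}.

Hence $d^*\notin\cD$ when $w$ is null. This proves Proposition~\ref{prop} and Theorem~\ref{thm:main}.\hfill\IEEEQED

\section{Conclusion}\label{sec:conc}

The s.d.o.f.\ region of the MIMO MAC with an arbitrarily varying eavesdropper is an explicit polygon for two transmitters, and its membership problem is undecidable for 26. The cause is that users who share a dimension by signal level must align their artificial noise, while secrecy forbids that noise from being degenerate. Together these requirements can express the word problem of a group.

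Three questions are not answered here. We have not determined the smallest number of transmitters for which membership is undecidable. Our channels are highly structured, so an explicit region may still exist for generic matrices. Finally, Theorem~\ref{thm:main} concerns exact membership, and it does not decide whether the region can be approximated by an algorithm.

\appendices

\section{Proof of Lemma~\ref{lem:scale}}\label{app:scale}

Let $r$ be the number of antennas. Let $\bG(t)$ be $N_E\times r$ matrices whose entries are i.i.d.\ uniform on the unit disc, independent of the code. Put $\Omega(t)=\lfloor\bG(t)V(t)\rfloor$. We omit the superscript $n$. The sequence $\Omega$ is within bounded distance of the output of the eavesdropper $\bG(t)\bB(t)$. Therefore
\begin{equation}
I(W;\Omega|\bG)=O(n),\qquad H(\Omega|\bG)\le N_En\log P+O(n).\label{a1}
\end{equation}
Let $\|\cdot\|_\infty$ be the largest absolute value of a real coordinate. For a sequence $s$ of $n$ nonnegative integers, put $\|s\|=\sum_ts_t$ and
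\[
p(v,s)=\Pr\bigl[\|V(t)-v(t)\|_\infty<2^{s_t}\text{ for all }t\bigr],\qquad\theta(s)=\prod_t\frac1{(s_t+1)(s_t+2)}.
\]
Note that $\theta$ is a probability mass function.

Suppose that $s_t\ge0$ is the least integer with $\|v(t)-v'(t)\|_\infty<2^{s_t}$. Then $\lfloor\bG(t)v(t)\rfloor=\lfloor\bG(t)v'(t)\rfloor$ has probability at most $(8\cdot4^{-s_t})^{N_E}$. Let $\Omega'$ be computed with the same $\bG$ from an independent copy of $V$. Then
\[
\Pr[\Omega'=\Omega\,|\,V=v]\le8^{nN_E}\sum_sp(v,s)4^{-N_E\|s\|}\le8^{nN_E}\max_s\frac{p(v,s)4^{-N_E\|s\|}}{\theta(s)}.
\]
The maximum is attained. Let $S$ be a maximizer at $v=V$. Since $H(\Omega|\bG)=-\E\log\Pr[\Omega'=\Omega|\bG,V]$, Jensen's inequality gives
\begin{equation}
H(\Omega|\bG)\ge\E\bigl[-\log p(V,S)+2N_E\|S\|+\log\theta(S)\bigr]-O(n).\label{a2}
\end{equation}
The quantity in brackets is at least $\|S\|-O(n)$. So \eqref{a1} gives $\E\|S\|=O(n\log P)$. By concavity, $-\E\log\theta(S)=O(n\log\log P)$.

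Let $C$ consist of $S$ and the cell indices $\lfloor V(t)/2^{S_t}\rfloor$. On the values $(s,y)$ of $C$, consider the probability mass function
\[
\theta(s)\,3^{-2rn}\Pr\bigl[\|\lfloor V(t)/2^{s_t}\rfloor-y(t)\|_\infty\le1\text{ for all }t\bigr].
\]
At the actual value of $C$ it is at least $\theta(S)3^{-2rn}p(V,S)$. Hence $H(C)\le-\E\log p(V,S)+O(n\log\log P)$. Combining this with \eqref{a2} and \eqref{a1},
\[
H(C)+2N_E\E\|S\|-O(n\log\log P)\le H(\Omega|\bG,W)\le H(C|W)+H(\Omega|\bG,W,C).
\]
By \eqref{maxent}, the last term is at most $2N_E\E\|S\|+O(n)$, which proves \eqref{s1}. It is also at most $H(V|W,C)$, which proves \eqref{s2} with $\rho(t)=\min\{4^{S_t},P\}$.

Finally, let $\hat x(t)$ be the point of least norm in the closure of the convex set of inputs $x$ for which $\bB(t)x$ lies in the cell specified by $C$. Then $|X(t)-\hat x(t)|\le2|X(t)|$ and $|\bB(t)(X(t)-\hat x(t))|^2\le2r4^{S_t}$. Use the second bound when $4^{S_t}\le P$ and the first otherwise. With the power constraint this gives \eqref{s3}.\hfill\IEEEQED

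\section{Proof of Lemma~\ref{lem:spread}}\label{app:spread}

Let $e$ be the least integer greater than $\delta n_0+\sqrt{rn_0}$. We may assume $e\le n_0$. A tap is given by row vectors $g(t)\in\C^r$. First suppose that none of them is zero. Let $\bR_t$ be the $t$th row of $\bR$. Then $x\bG\bU=0$ exactly when
\begin{equation}
\sum_tx_t\,g(t)\otimes\bR_t\ \text{ annihilates }\ \cU.\label{ann}
\end{equation}
Fix the tap and an $e$-dimensional space $\mathcal X$ of vectors $x$. Choose a basis of $\mathcal X$ whose first nonzero entries are at distinct positions $t_1<\dots<t_e$. Given the rows of $\bR$ after position $t_j$, condition \eqref{ann} for the $j$th basis vector determines $\bR_{t_j}$ up to a row $y$ for which $g(t_j)\otimes y$ annihilates $\cU$. By hypothesis such rows form a space of dimension at most $\delta n_0$. So the matrices $\bR$ that satisfy \eqref{ann} on $\mathcal X$ form a linear space of dimension at most $n_0^2-e(1-\delta)n_0$.

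The tap and $\mathcal X$ range over a variety of dimension $rn_0+e(n_0-e)$. The matrices $\bR$ for which some tap has $e$ independent solutions $x$ thus form a constructible set of dimension at most
\[
n_0^2+rn_0-e(e-\delta n_0)<n_0^2.
\]
This set has measure zero. For any $\bR$ outside it, the $(n_0-e+1)$th largest singular value of $\bG\bU$ is positive for every tap with unit rows. These taps form a compact set, so that singular value has a positive minimum $\sqrt{c_0}$. This proves the claim for unit rows, with codimension $e-1$. A general tap is a nonnegative diagonal matrix times a tap with unit rows. Absorbing the diagonal matrix into $x$ does not increase the codimension.\hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:code}}\label{app:code}

We may assume that no tap has a zero row. After whitening $Z'$ and applying an invertible map at the eavesdropper, each observation is $\bG S$ plus standard Gaussian noise, where $\bG$ ranges over a set of matrices with orthonormal rows.

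Fix a sequence of such matrices and a bin. Let $\tau$ be the total variation distance between the output law of the bin and the output law under i.i.d.\ Gaussian inputs. For every $\gamma$, the soft covering bound \cite{cuff} states that
\[
\E\tau\le\Pr[\imath>n\gamma]+\tfrac12\,2^{n(\gamma-R')/2},
\]
where $\imath$ is the information density between the i.i.d.\ input and its output. Take $\gamma$ strictly between $\sup_\bG I(S;\bG(S+Z'))$ and $R'$. The density $\imath$ is a sum of independent Gaussian quadratic forms and constants, all with uniformly bounded coefficients. A Chernoff bound therefore gives $\E\tau\le2^{-\beta n}$ for large $n$, with some $0<\beta<\min\{R'/4,1/2\}$ that does not depend on the sequence.

Changing one codeword changes $\tau$ by at most $2^{-nR'}$. By McDiarmid's inequality,
\[
\Pr[\tau>2^{1-\beta n}]\le\exp\bigl(-2^{n(R'-2\beta)}\bigr).
\]
This permits a union bound over all bins and over a $2^{-n}$-net of the matrix sequences, which has $2^{O(n^2)}$ elements. With probability tending to one, every codeword has energy $O(n)$. In that case, moving to the nearest sequence of the net changes the output law of any bin by $O(\sqrt n\,2^{-n})$ in total variation.

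Hence, for every sequence, the output laws of all bins are within $O(2^{-\beta n})$ of a single law. The message has $O(n)$ bits, so the leakage is $O(n2^{-\beta n})$ by \cite[Lemma 1]{csiszar}.\hfill\IEEEQED

\end{document}
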